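\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\SC}{\operatorname{SC}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\rev}{\operatorname{rev}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{A Weight Function for Consecutive-Pattern-Avoiding Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that, for every pattern $\sigma$ of length at least $3$, a permutation is periodic under the consecutive-pattern-avoiding stack-sorting map $\SC_\sigma$ if and only if it has no consecutive occurrence of $\sigma$ or of its reverse. This theorem is due to Defant and Zheng for patterns of length $3$ and to Seidel and Sun in general. We assign a weight to each pair of adjacent entries so that the total weight strictly increases whenever $\SC_\sigma$ does anything other than reverse its input. The same weights determine the periodic points for certain stacks that avoid several patterns at once. They also show that if the first three entries of $\sigma$ are monotone, then every permutation of length $n$ reaches a periodic point within $n^2$ iterations.
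\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}

We write $S_n$ for the set of permutations of $[n]=\{1,\ldots,n\}$, viewed as words. Sorting with a stack goes back to Knuth \cite{Knuth}. West \cite{West} turned Knuth's procedure into a map $s:S_n\to S_n$ by using a greedy stack that must always increase from top to bottom. Cerbai, Claesson, and Ferrari \cite{Cerbai} replaced this requirement with the avoidance of an arbitrary classical pattern, and Defant and Zheng \cite{DZ} replaced it with the avoidance of a consecutive pattern $\sigma$.

The map $\SC_\sigma:S_n\to S_n$ of Defant and Zheng is computed as follows. Begin with $\pi$ as the input, an empty stack, and an empty output. A \emph{push} moves the leftmost remaining input entry to the top of the stack, and a \emph{pop} moves the top entry of the stack to the right end of the output. At each step, we push if the input is nonempty and the resulting stack, read from top to bottom, would have no consecutive occurrence of $\sigma$. Otherwise, we pop. Once all $n$ entries have been popped, the output is $\SC_\sigma(\pi)$. West's map is $\SC_{21}$.

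\begin{example}\label{Ex:Map}
Let us compute $\SC_{321}(245136)$. After $2$ and $4$ are pushed, the entry $5$ is blocked because the stack would read $542$. We therefore pop $4$ and then push $5$, $1$, and $3$. Now $6$ is blocked because the stack would begin with $631$, so we pop $3$ and push $6$. Emptying the stack gives $\SC_{321}(245136)=436152$.
\end{example}

The article \cite{DZ} treats sortability, preimages, and periodic points. Our subject is its main theorem on periodic points \cite[Theorem~3.1]{DZ}, which says that for $\sigma\in S_3$, a permutation is periodic under $\SC_\sigma$ exactly when it consecutively avoids both $\sigma$ and the reverse of $\sigma$. After a reduction by symmetry, the proof there has two separate parts. For $\sigma\in\{132,231\}$, it shows that the entries $1$ and $2$ eventually become adjacent and inducts on $n$. For $\sigma=321$, it describes the map in terms of ascending runs, shows that the number of peaks and valleys never decreases, determines when this number stays the same, and then examines the first and last runs of the permutations in a periodic orbit.

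Seidel and Sun \cite[Theorem~1.1]{SS} extended the theorem to all patterns of length at least $3$, confirming \cite[Conjecture~8.1]{DZ}. Theirs is the simplest earlier proof that we know. They measure positions relative to the entry $n$, with a sign that alternates along the orbit, and choose a position nearest to $n$ from which an entry is ever popped before the input runs out. They then follow the value in that position, distinguishing cases according to the side of $n$ on which it lies and the relative order of $\sigma_1\sigma_2\sigma_3$. When $\sigma_1\sigma_2\sigma_3$ is monotone, there are two further subcases and an induction along the orbit. In related work, Zhao \cite{Zhao} found the periodic points for several stacks that avoid vincular patterns, and Yi \cite{Yi} studied how quickly $\SC_{231}$ reaches a periodic point.

The proof in this article analyzes just one pass through the stack. We exhibit a statistic that is invariant under reversal and strictly increases on every pass that is not a reversal. No entry or position has to be followed along an orbit, and the only case distinction occurs in the three-line verification of an inequality.

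Several ingredients come from the earlier papers. Defant and Zheng use weakly monotone statistics, as described above, and they split the output into the entries popped early and the reverse of the other entries \cite[proof of Theorem~5.2]{DZ}. From Seidel and Sun \cite[Section~3]{SS}, we take the word formed by the stack and the remaining input, along with the observation that only $\sigma_1\sigma_2\sigma_3$ matters. What we add is the weight function. The proofs below do not rely on any result from these papers.

\subsection{Outline and Summary of Main Results}

In Section~\ref{Sec:Periodic}, we prove the characterization of the periodic points of $\SC_\sigma$ for all patterns of length at least $3$. The whole proof consists of Lemma~\ref{Lem:Triangle}, Lemma~\ref{Lem:Increase}, and the short deduction that follows them.

Section~\ref{Sec:Further} draws two more conclusions from the same argument, each of which answers part of a question of Seidel and Sun. We find the periodic points when the stack avoids a set of patterns that all have the same type (in the sense defined below), and we bound the number of iterations needed to reach a periodic point by $n^2$ when $\sigma_1\sigma_2\sigma_3$ is monotone. Section~\ref{Sec:Future} discusses what remains of these two questions.

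\subsection{Terminology and Notation}

A \emph{word} is a finite sequence $u=u_1\cdots u_m$ of distinct positive integers, and its \emph{reverse} is $\rev(u)=u_m\cdots u_1$. Words $u$ and $v$ of equal length have the \emph{same relative order} if $u_i<u_j$ exactly when $v_i<v_j$. For $\sigma\in S_k$, we say $u$ \emph{contains $\sigma$ consecutively} if some factor $u_i\cdots u_{i+k-1}$ has the same relative order as $\sigma$. If there is no such factor, then $u$ \emph{avoids $\sigma$ consecutively}. As in \cite{DZ}, the permutations in $S_n$ that consecutively avoid both $\sigma$ and $\rev(\sigma)$ form the set $\Av_n(\underline{\sigma},\underline{\rev(\sigma)})$. This set is closed under reversal.

A permutation $\pi$ is a \emph{periodic point} of $\SC_\sigma$ if $\SC_\sigma^t(\pi)=\pi$ for some $t\geq 1$, and the least such $t$ is its \emph{period}. We call a pop \emph{premature} if it takes place while the input is nonempty.

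Finally, a pattern $\sigma$ of length at least $3$ has \emph{valley type}, \emph{slope type}, or \emph{peak type} according to whether $\sigma_2$ is the smallest, the median, or the largest of $\sigma_1,\sigma_2,\sigma_3$.

\subsection{A Preliminary Lemma}

Fix $n\geq 1$ and a pattern $\sigma$ of length at least $3$. For distinct $a,b\in[n]$, let
\[
w(a,b)=\begin{cases}
2^{\min(a,b)} & \text{if $\sigma$ has valley type;}\\
|a-b| & \text{if $\sigma$ has slope type;}\\
2^{\,n-\max(a,b)} & \text{if $\sigma$ has peak type.}
\end{cases}
\]
Thus, $w(a,b)=w(b,a)$ is a positive integer. The only other property of $w$ that we need for the main theorem is the following reversed triangle inequality.

\begin{lemma}\label{Lem:Triangle}
If $a,b,c\in[n]$ and $abc$ has the same relative order as $\sigma_1\sigma_2\sigma_3$, then
\[w(a,c)\geq w(a,b)+w(b,c).\]
\end{lemma}

\begin{proof}
For valley type, the right-hand side is $2^{b+1}$, and $\min(a,c)\geq b+1$. For slope type, $b$ lies between $a$ and $c$, so the two sides are equal. For peak type, the right-hand side is $2^{n-b+1}$, and $\max(a,c)\leq b-1$.
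\end{proof}

\section{Periodic Points}\label{Sec:Periodic}

This section is devoted to the following theorem. The case $k=3$ is the theorem of Defant and Zheng, and the general case is that of Seidel and Sun.

\begin{theorem}[\cite{DZ,SS}]\label{Thm:Main}
Let $k\geq 3$ and $\sigma\in S_k$. A permutation $\pi\in S_n$ is a periodic point of $\SC_\sigma$ if and only if $\pi\in\Av_n(\underline{\sigma},\underline{\rev(\sigma)})$. If $n\geq 2$, then the period of such a permutation is $2$.
\end{theorem}

Define the \emph{weight} of a word $u=u_1\cdots u_m$ with entries in $[n]$ to be
\[W(u)=\sum_{i=1}^{m-1}w(u_i,u_{i+1}).\]
Because $w$ is symmetric, we have $W(\rev(u))=W(u)$.

\begin{lemma}\label{Lem:Increase}
Let $\pi\in S_n$. If $\pi$ avoids $\rev(\sigma)$ consecutively, then $\SC_\sigma(\pi)=\rev(\pi)$. Otherwise, $W(\SC_\sigma(\pi))>W(\pi)$.
\end{lemma}

\begin{proof}
Until the first pop, the stack read from top to bottom is the reverse of a prefix of $\pi$. Hence, a premature pop occurs if and only if $\pi$ contains $\rev(\sigma)$ consecutively. If none occurs, then the output is $\rev(\pi)$.

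Now suppose that a premature pop occurs. At each moment, let $u$ be the word obtained by reading the stack from bottom to top and then reading the remaining input. Initially $u=\pi$, and a push does not change $u$. At a premature pop, the next input entry $a$ would begin a consecutive occurrence of $\sigma$ if it were pushed. Since $k\geq 3$, the stack has a top entry $b$ and an entry $c$ just below it, and $abc$ has the same relative order as $\sigma_1\sigma_2\sigma_3$. The pop replaces the factor $cba$ of $u$ with $ca$. By Lemma~\ref{Lem:Triangle}, this does not decrease $W(u)$.

Just after the last push, we therefore have $W(u)\geq W(\pi)$. The stack is then emptied, so $\SC_\sigma(\pi)=v\rev(u)$, where $v$ is the word of prematurely popped entries. Both $u$ and $v$ are nonempty and $w$ is positive, so
\[W(\SC_\sigma(\pi))>W(\rev(u))=W(u)\geq W(\pi).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
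By Lemma~\ref{Lem:Increase}, applying $\SC_\sigma$ never decreases the weight. If $\pi$ is periodic, then the weight must be constant on its orbit, so the same lemma shows that every permutation in the orbit avoids $\rev(\sigma)$ consecutively. This applies to $\pi$ and to $\SC_\sigma(\pi)=\rev(\pi)$, so $\pi\in\Av_n(\underline{\sigma},\underline{\rev(\sigma)})$.

Conversely, if $\pi\in\Av_n(\underline{\sigma},\underline{\rev(\sigma)})$, then $\SC_\sigma$ interchanges $\pi$ and $\rev(\pi)$ by Lemma~\ref{Lem:Increase}. These two permutations are distinct when $n\geq 2$.
\end{proof}

\begin{example}
The pattern $321$ has slope type, so its weight function is the familiar total variation of a sequence. In Example~\ref{Ex:Map}, the word $u$ is successively $245136$, $25136$, and $2516$. Each of these words has weight $12$, while the output $436152$ has weight $16$.

For a pattern of peak type, take $\sigma=132$ and $\pi=24513$. The word $u$ is successively $24513$, $2413$, and $213$, with weights $8$, $8$, and $12$. The output $54312$ has weight $15$.
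\end{example}

\section{Dynamics of the Maps $\SC_B$ and $\SC_\sigma$}\label{Sec:Further}

Given a set $B$ of patterns, define $\SC_B$ in the same way as $\SC_\sigma$, but with a stack that must consecutively avoid every element of $B$. These maps were proposed in \cite[Section~8]{DZ}, and Seidel and Sun asked for their periodic points \cite[Question~1.2]{SS}. Since $w$ depends only on the type of a pattern, one weight function can serve many patterns at once.

\begin{theorem}\label{Thm:Sets}
Let $B$ be a nonempty set of patterns of length at least $3$, all of the same type. The set of periodic points of $\SC_B:S_n\to S_n$ is
\[\bigcap_{\sigma\in B}\Av_n(\underline{\sigma},\underline{\rev(\sigma)}).\]
If $n\geq 2$, then all of these points have period $2$.
\end{theorem}

\begin{proof}
Let $W$ be the weight function for the common type. If $\pi$ consecutively avoids $\rev(\sigma)$ for all $\sigma\in B$, then no pop is premature, and $\SC_B(\pi)=\rev(\pi)$. Otherwise, some pop is premature. At each such pop, the word $abc$ in the proof of Lemma~\ref{Lem:Increase} has the same relative order as $\sigma_1\sigma_2\sigma_3$ for some $\sigma\in B$. Lemma~\ref{Lem:Triangle} applies to each of these patterns with the same $w$, so that proof gives $W(\SC_B(\pi))>W(\pi)$. The result now follows exactly as in the proof of Theorem~\ref{Thm:Main}.
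\end{proof}

\begin{remark}\label{Rem:Mixed}
The hypothesis on types cannot be dropped. Let $\sigma\in S_k$ with $k\geq 3$, let $\widehat\sigma=\sigma_2\sigma_1\sigma_3\cdots\sigma_k$, and take $B=\{\sigma,\widehat\sigma\}$. The permutations $\rev(\sigma)$ and $\rev(\widehat\sigma)$ begin with $\sigma_k$, so neither lies in $B$. Consequently, $\SC_B:S_k\to S_k$ has the $4$-cycle
\[\sigma\mapsto\rev(\sigma)\mapsto\widehat\sigma\mapsto\rev(\widehat\sigma)\mapsto\sigma.\]
\end{remark}

Seidel and Sun also asked how many iterations of $\SC_\sigma$ can be needed to reach a periodic point \cite[Question~4.6]{SS}. For patterns of slope type, which include $123$ and $321$, the weights are small enough to give a quadratic bound.

\begin{theorem}\label{Thm:Iterations}
If $\sigma$ has slope type, then $\SC_\sigma^{n^2}(\pi)$ is a periodic point of $\SC_\sigma$ for every $\pi\in S_n$.
\end{theorem}

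\begin{proof}
Let $h=(n+1)/2$. We have $|a-b|\leq|a-h|+|b-h|$, and each entry of a permutation belongs to at most two adjacent pairs. Hence, every $\tau\in S_n$ satisfies
\[0\leq W(\tau)\leq 2\sum_{i=1}^n|i-h|=2\left\lfloor n^2/4\right\rfloor\leq n^2/2.\]
If $\tau$ is not periodic, then Theorem~\ref{Thm:Main} and Lemma~\ref{Lem:Increase} show that either $\tau$ contains $\rev(\sigma)$ consecutively or else $\SC_\sigma(\tau)=\rev(\tau)$ does. Weights are integers, so in both cases $W(\SC_\sigma^2(\tau))\geq W(\tau)+1$.

Suppose $\SC_\sigma^{n^2}(\pi)$ is not periodic. Then no earlier iterate of $\pi$ is periodic, and we may apply the last inequality to $\tau=\SC_\sigma^{2j}(\pi)$ for $0\leq j\leq\lfloor n^2/2\rfloor$. This produces a permutation of weight at least $\lfloor n^2/2\rfloor+1$, which is impossible.
\end{proof}

\section{Future Directions}\label{Sec:Future}

For patterns of peak or valley type, our weights are exponentially large, so the argument for Theorem~\ref{Thm:Iterations} gives only an exponential bound. Much more is known for $\sigma=231$ and $n\geq 3$. Seidel and Sun showed that $(n-1)(n-2)$ iterations suffice \cite[Theorem~4.4]{SS}, and Yi lowered this bound to $(n+1)(n-2)/2$ \cite[Theorem~4.3]{Yi}.

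\begin{question}
Let $\sigma$ be a pattern of peak or valley type. Is there a polynomial $p$ such that every permutation in $S_n$ reaches a periodic point within $p(n)$ iterations of $\SC_\sigma$?
\end{question}

Theorem~\ref{Thm:Sets} does not cover sets that contain patterns of different types, and Remark~\ref{Rem:Mixed} shows that longer cycles can occur for such sets.

\begin{question}
For which sets $B$ of patterns does $\SC_B$ act as reversal on all of its periodic points?
\end{question}

\end{document}
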